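\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Erd\H os--R\'enyi law in averaging]{A short proof of the
Erd\H os--R\'enyi law of large numbers in the averaging setup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15; Secondary: 60F10, 34C29, 37A25}
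\keywords{Erd\H os--R\'enyi law, averaging, large deviations, hitting times,
suspension flows.}

\begin{abstract}
We give a short proof of Kifer's functional Erd\H os--R\'enyi law for slow
motions in averaging. One argument covers both discrete time and suspension
flows. Mixing is used once, to bound a covariance in Chebyshev's inequality.
A superpolynomial rate is enough, and no large deviations bound for the roof
function is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\Sigma_n$ be the partial sums of centered i.i.d.\ random variables with
finite exponential moments and Cram\'er rate function $I$. Take $\beta>0$
below the essential supremum of a summand and put $r_n=[\ln n/I(\beta)]$.
Erd\H os and R\'enyi \cite{ER} proved that
\begin{equation}\label{ER}
\lim_{n\to\infty}\max_{0\le m\le n-r_n}
\frac{\Sigma_{m+r_n}-\Sigma_m}{r_n}=\beta\quad\text{a.s.}
\end{equation}
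Borovkov \cite{Bor} described the whole shape of the walk inside such windows:
the rescaled paths fill out a sublevel set of the action functional. Versions
of (\ref{ER}) for mixing sequences and dynamical systems were obtained in
\cite{CC}, \cite{DK}, \cite{DN} and \cite{HN}.

Kifer \cite{Ki} proved the functional law for the slow motions
\begin{equation}\label{disc}
X^\ve_{n+1}=X^\ve_n+\ve B(X^\ve_n,\xi_n),\quad X^\ve_0=x,
\end{equation}
and
\begin{equation}\label{cont}
\frac{dX^\ve_t}{dt}=\ve B(X^\ve_t,\xi_t),\quad X^\ve_0=x,
\end{equation}
driven by a stationary process $\xi$. In continuous time $\xi$ is a suspension
over a mixing base and need not be mixing itself. The purpose of this paper
is to give a simpler proof of both of his theorems.

The difficulty lies in the lower bound, which asserts that every admissible
shape is seen in some window. The usual method, followed in \cite{DK},
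\cite{Ki} and more recently in \cite{HN} and \cite{Ki2}, iterates a mixing
inequality to compare the probability that all windows fail with a product.
In \cite{Ki} this requires passing to approximating events and back. The
continuous time case then needs a second and longer argument
\cite[\S4.3]{Ki}, because a window contains a random number of returns to the
base, and this number is approximated as well.

Our argument involves neither products of probabilities nor the number of
returns. We cut the orbit at its returns to the base, and for each piece we
record its duration and the integral of $B$ over it. A block of such records,
of \emph{deterministic} length, determines the path in a window up to a
bounded error. This remains true if the block is known only to within
distance one. It is therefore enough to show that the blocks come within
distance one of a prescribed set sufficiently early. The distance to any set
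is a Lipschitz function, so this follows from Chebyshev's inequality, however
complicated the set may be (Lemma \ref{hit}). Discrete time is the case where
all durations equal one.

Several ingredients are borrowed. The freezing of the slow variable and the
union bound for the upper estimate are as in \cite{Ki}. Second moments and
Lipschitz cutoffs were used by Galatolo \cite{Ga} to estimate hitting times
under superpolynomial decay of correlations, and such estimates were carried
from a cross-section to a flow in \cite{GP}. Cutoffs built from the distance
to a set also occur in \cite{HN}, within the product method. For the link
between Erd\H os--R\'enyi laws and waiting times see \cite[\S3.2]{DZ}. What we
add is the use of these tools on blocks that contain the durations together
with the increments.

Section \ref{sec2} states the results and Section \ref{sec3} proves them. Like
\cite{Ki}, we start from the averaging principle and the standard large
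deviations estimates for paths. These are quoted in \cite{Ki}; for
completeness, the Appendix derives them from the ergodic theorem and the
finite dimensional G\"artner--Ellis theorem.

\section{Preliminaries and main results}\label{sec2}

Let $\xi$ be a stationary ergodic process on $(\Om,\cF,P)$ with values in a
Polish space $M$. In discrete time we write $\xi_w=\xi_{[w]}$ and
$X^\ve_w=X^\ve_{[w]}$ for real $w\ge0$. Fix $T>0$, the initial point
$x\in\bbR^d$, and a Borel map $B:\bbR^d\times M\to\bbR^d$ with
\begin{equation}\label{lip}
|B(z,y)|\le L_1,\qquad |B(z,y)-B(z',y)|\le L_1|z-z'|.
\end{equation}
Put $\bar B(z)=EB(z,\xi_0)$, let $\bar Z$ solve
$d\bar Z_t/dt=\bar B(\bar Z_t)$, $\bar Z_0=x$, and set
$G_t(y)=B(\bar Z_t,y)-\bar B(\bar Z_t)$. The large deviations hypothesis is
that for every $t\in[0,T]$ there is a differentiable function
$\Pi_t:\bbR^d\to\bbR$ such that
\begin{equation}\label{mgf}
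\lim_{r\to\infty}\frac1r\ln E\exp\Big(r\int_0^1(\psi(u),G_t(\xi_{ru}))\,du\Big)
=\int_0^1\Pi_t(\psi(u))\,du
\end{equation}
for all $\psi\in C([0,1],\bbR^d)$. Define
\[
I_t(\beta)=\sup_{\la\in\bbR^d}\big((\la,\beta)-\Pi_t(\la)\big),\qquad
S_t(\gam)=\int_0^1I_t(\dot\gam(u))\,du,
\]
and let $\Phi_t(a)$ be the set of absolutely continuous curves
$\gam:[0,1]\to\bbR^d$ with $\gam(0)=0$ and $S_t(\gam)\le a$. The uniform
distance between curves is denoted by $\rho$.

Consider first discrete time. Let $\cF_{m,n}\subset\cF$,
$-\infty\le m\le n\le\infty$, be $\sig$-algebras that increase with the
interval $[m,n]$, and put
\begin{align*}
\alpha(n)&=\sup\{|P(A\cap A')-P(A)P(A')|:\
A\in\cF_{-\infty,k},\ A'\in\cF_{k+n,\infty},\ k\ge0\},\\
\zeta(n)&=\sup_{j\ge0}E\big|B(x,\xi_j)-E(B(x,\xi_j)|\cF_{j-n,j+n})\big|.
\end{align*}
The mixing hypothesis is
\begin{equation}\label{mix}
\alpha(n)+\zeta(n)=O(n^{-l})\quad\text{for every }l>0.
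\end{equation}
Let $c_t$ be any positive function on $[0,T]$. For $N\in\bbN$,
$\ve\in(0,1)$ and $t\in[0,T]$ put $\tau(t,N)=[Nt/T]T/N$,
$r=c_{\tau(t,N)}\ln(1/\ve)$ and
\begin{equation}\label{V}
V^{\ve,N}_t(u)=\frac{X^\ve_{[t/\ve]+[ru]}-X^\ve_{[t/\ve]}}{\ve r}
-u\bar B(\bar Z_t),\qquad u\in[0,1].
\end{equation}

\begin{theorem}\label{thmD}
Let $X^\ve$ solve (\ref{disc}) and assume (\ref{lip})--(\ref{mix}). Then with
probability one, for every $N$,
\begin{equation}\label{upper}
\limsup_{\ve\to0}\sup_{0\le t\le T}
\rho\big(V^{\ve,N}_t,\Phi_{\tau(t,N)}(1/c_{\tau(t,N)})\big)\le\frac{2L_1^2T}N
\end{equation}
and
\begin{equation}\label{lower}
\lim_{\ve\to0}\ \sup_{\gam\in\Phi_0(1/c_0)}\ \inf_{0\le t\le T}
\rho(V^{\ve,N}_t,\gam)=0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
\textup{(i)} If $B(z,y)$ is independent of $z$ and $c_t\equiv c$, then almost
surely the set $\{V^{\ve,1}_t:0\le t\le T\}$ converges to $\Phi_0(1/c)$ in the
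Hausdorff distance as $\ve\to0$.

\textup{(ii)} Let $d=1$, $\beta>0$, $I_t(\beta)<\infty$ for all $t$, and
$c_t=1/I_t(\beta)$. Then almost surely, for every $N$, all limit points of
$\sup_{0\le t\le T}V^{\ve,N}_t(1)$ as $\ve\to0$ lie in
$[\beta,\beta+2L_1^2T/N]$.
\end{corollary}

In continuous time we use the suspension setup of \cite{Ki}. Thus
$\xi_t=\xi_0\circ\vartheta^t$ for a measurable semiflow $\vartheta^t$ on
$\Om$. We are given a base $\hat\Om\subset\Om$ with a $\sig$-algebra
$\hat\cF$, measurable maps $\vf:\Om\to\hat\Om$ and
$\theta:\hat\Om\to\hat\Om$, and a measurable roof function
$\varsigma:\hat\Om\to[L_3^{-1},L_3]$, such that
\[
\vartheta^{\varsigma(\hat\om)}\hat\om=\theta\hat\om
\quad\text{and}\quad
\om\in\{\vartheta^w\vf\om:\ 0\le w<\varsigma(\vf\om)\}
\]
for all $\hat\om\in\hat\Om$ and $\om\in\Om$. Let $\hat P$ be the image of $P$
under $\vf$, with expectation $\hat E$. The base is required to carry a
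$\theta$-invariant probability $Q$ with $L_2^{-1}\le dQ/d\hat P\le L_2$. On
$\hat\Om$ define the return times $\sig_j=\sum_{0\le i<j}\varsigma\circ\theta^i$
and the random vectors
\begin{equation}\label{U}
U_j=\Big(\sig_{j+1}-\sig_j,\ \int_{\sig_j}^{\sig_{j+1}}B(x,\xi_w)\,dw\Big)
\in\bbR^{1+d}.
\end{equation}
Note that $U_j=U_0\circ\theta^j$. Now the $\cF_{m,n}$ are sub-$\sig$-algebras
of $\hat\cF$, the coefficient $\alpha(n)$ is computed with $Q$ instead of $P$,
and
\[
\zeta(n)=\sup_{j\ge0}\hat E\big|U_j-\hat E(U_j|\cF_{j-n,j+n})\big|.
\]

\begin{theorem}\label{thmC}
In this setup let $X^\ve$ solve (\ref{cont}), and define $V^{\ve,N}_t$ by
(\ref{V}) without the integer parts. If (\ref{lip})--(\ref{mix}) hold, then so
do the conclusions of Theorem \ref{thmD} and Corollary \ref{cor}.
\end{theorem}

Letting $N\to\infty$ we recover Theorems 2.1 and 2.4 of \cite{Ki} and their
corollaries (we use the numbering of the arXiv version). The hypotheses there
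imply ours. They require in addition exponential decay in (\ref{mix}), a
positive definite Hessian of $\Pi_t$ at zero, bounds on $c_t$ and, in
continuous time, a large deviations bound for $\sig_n$. In particular, the
Markov processes and hyperbolic systems of \cite[\S5.1]{Ki} are all covered.

\section{Discrete and continuous time cases}\label{sec3}

To treat the two cases together, in discrete time we put $\hat\Om=\Om$,
$\vf=\mathrm{id}$, $Q=\hat P=P$, $\sig_j=j$ and $L_2=L_3=1$. Then (\ref{U})
gives $U_j=(1,B(x,\xi_j))$, and the two definitions of $\alpha$ and $\zeta$
agree. In both cases the sequence $U_j$ is stationary under $Q$, and the path
$\xi(\om)$ is the path $\xi(\vf\om)$ shifted in time by less than $L_3$.

\subsection{Basic estimates}
For $s\in[0,T]$, $v\ge0$ and $r>0$ consider the window of length $r$ starting
at time $v$,
\[
Y^v_{s,r}(u)=\frac1r\int_v^{v+ru}G_s(\xi_w)\,dw,\qquad u\in[0,1].
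\]
By (\ref{lip}) we have $|G_s|\le2L_1$ and $|G_t-G_s|\le2L_1^2|t-s|$. The first
bound gives
\begin{equation}\label{round}
\rho(Y^v_{s,r},Y^{v'}_{s,r'})\le4L_1(|v-v'|+|r-r'|)/r.
\end{equation}
We use two standard facts, both proved in the Appendix. One is the averaging
principle,
\begin{equation}\label{aver}
\Delta_\ve=\sup_{0\le t\le T}|X^\ve_{t/\ve}-\bar Z_t|\to0
\quad\text{a.s. as }\ve\to0.
\end{equation}
The other is the following form of the large deviations estimates.

\begin{lemma}\label{LD}
Let $s\in[0,T]$ and $a,\del>0$. The set $\Phi_s(a)$ is totally bounded.
Moreover:

\textup{(i)} there is $b>a$ such that
$P\{\rho(Y^0_{s,r},\Phi_s(a))\ge\del\}\le e^{-br}$ for all large $r\in\bbN$;

\textup{(ii)} for each $\gam\in\Phi_s(a)$ there is $b<a$ such that
$P\{\rho(Y^0_{s,r},\gam)<\del\}\ge e^{-br}$ for all large $r\in\bbN$.
\end{lemma}

Fix $N$ and let $s=\tau(t,N)$, $r=c_s\ln(1/\ve)$. By (\ref{disc}) or
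(\ref{cont}),
\[
V^{\ve,N}_t(u)=\frac1r\int_{t/\ve}^{t/\ve+ru}
\big(B(X^\ve_w,\xi_w)-\bar B(\bar Z_t)\big)\,dw,
\]
up to a rounding error of at most $3L_1/r$ in discrete time. In this integral
$|X^\ve_w-\bar Z_t|\le\Delta_\ve+L_1\ve(r+1)$. Since $s$ takes finitely many
values, it follows that almost surely
\begin{equation}\label{freeze}
\rho(V^{\ve,N}_t,Y^{t/\ve}_{s,r})\le2L_1^2(t-s)+o(1)
\quad\text{as }\ve\to0,\text{ uniformly in }t\in[0,T].
\end{equation}
For $a=1/c_s$ we have $t/\ve=te^{ar}$. Both theorems therefore reduce to
showing that for fixed $s\in[0,T]$ and $a,h>0$, almost surely,
\begin{gather}
\lim_{r\to\infty}\ \sup_{0\le v\le Te^{ar}}\rho(Y^v_{s,r},\Phi_s(a))=0,
\label{up}\\
\lim_{r\to\infty}\ \sup_{\gam\in\Phi_0(a)}\ \inf_{0\le v\le he^{ar}}
\rho(Y^v_{0,r},\gam)=0.\label{low}
\end{gather}
Indeed, (\ref{freeze}) and (\ref{up}) give (\ref{upper}). If $h<T/N$ then
$s=0$ for all $t\le h$, so by (\ref{freeze}) and (\ref{low}) the upper limit
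in (\ref{lower}) is at most $2L_1^2h$. Now let $h\to0$ along a sequence.

\subsection{The upper bound}
Fix $\del>0$ and take $b>a$ from Lemma \ref{LD}(i). Let $r$ be a large
integer. By stationarity, the probability that
$\rho(Y^v_{s,r},\Phi_s(a))\ge\del$ for some integer $v\in[0,Te^{a(r+1)}]$ is at
most $(Te^{a(r+1)}+1)e^{-br}$. This is summable in $r$, so almost surely the
event occurs only finitely often. By (\ref{round}), replacing real $v$ and $r$
by their integer parts moves a window by at most $8L_1/r$. As $\del$ is
arbitrary, (\ref{up}) follows.

\subsection{The lower bound}
Given $k\in\bbN$, form the blocks $W_j=(U_j,\dots,U_{j+k-1})$. We equip
$(\bbR^{1+d})^k$ with the norm $|z_1|+\dots+|z_k|$.

\begin{lemma}\label{hit}
Let $K\subset(\bbR^{1+d})^k$ be a closed set with $p=Q\{W_0\in K\}>0$. For
every $R>0$ and every integer $n\ge k$,
\begin{equation}\label{cheb}
Q\{\dist(W_j,K)\ge1\text{ for all }0\le j\le R\}
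\le\frac{4n}{Rp}+\frac{\alpha(n)+2L_2k\zeta(n)}{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
All moments are taken under $Q$. The variables
$f_j=\max(0,1-\dist(W_j,K))$ take values in $[0,1]$ and have a common mean
$q\ge p$. Define $g_j$ by the same formula, with every $U_i$ replaced by
$\hat E(U_i|\cF_{i-n,i+n})$. Then $g_j$ is $\cF_{j-n,j+2n}$-measurable, and
$E_Q|f_j-g_j|\le L_2k\zeta(n)$ because the distance to $K$ is $1$-Lipschitz.
For $j-i\ge4n$, writing $g_j=\int_0^1\mathbf 1_{\{g_j>y\}}\,dy$ and likewise
for $g_i$, we get $|\Cov(g_i,g_j)|\le\alpha(n)$. Hence
\[
|\Cov(f_i,f_j)|\le\alpha(n)+2L_2k\zeta(n).
\]
Let $m=\lceil R/(4n)\rceil$ and $f=\sum_{0\le i<m}f_{4ni}$. On the event in
(\ref{cheb}) we have $f=0$. Since $\Var f_j\le q$, Chebyshev's inequality
gives
\[
Q\{f=0\}\le\frac{\Var f}{m^2q^2}
\le\frac1{mq}+\frac{\alpha(n)+2L_2k\zeta(n)}{q^2}.\qedhere
\]
\end{proof}

We now prove (\ref{low}), writing $Y^v_r=Y^v_{0,r}$. Fix $\gam\in\Phi_0(a)$
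and $\del>0$, and take $b<a$ from Lemma \ref{LD}(ii). For a large integer $r$
let
\[
A_r=\{\om\in\Om:\rho(Y^0_r(\om),\gam)<\del\},\qquad k=\lceil L_3r\rceil,
\]
and let $K$ be the closure of $\{W_0(\vf\om):\om\in A_r\}$. Then
$p\ge L_2^{-1}P(A_r)\ge L_2^{-1}e^{-br}$. Apply Lemma \ref{hit} with
$R=he^{ar}/L_3$ and $n=[e^{(a-b)r/2}]$. The first term on the right of
(\ref{cheb}) is $O(e^{-(a-b)r/2})$, and the second is $O(e^{-r})$ by
(\ref{mix}). The Borel--Cantelli lemma and the equivalence of $Q$ and $\hat P$
show that for $P$-almost every $\om$ and all large $r\in\bbN$ there are
$j\le R$ and $\tilde\om\in A_r$ with
\begin{equation}\label{close}
\|W_j(\vf\om)-W_0(\vf\tilde\om)\|<1.
\end{equation}

It remains to see that close blocks give close windows. Put
$v=\sig_j(\vf\om)\le L_3R=he^{ar}$ and consider the $L_1$-Lipschitz functions
\[
F(w)=\int_v^{v+w}B(x,\xi_y(\vf\om))\,dy,\qquad
\tilde F(w)=\int_0^wB(x,\xi_y(\vf\tilde\om))\,dy.
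\]
By (\ref{U}), the partial sums of the two blocks in (\ref{close}) are points
$(w_i,F(w_i))$ and $(\tilde w_i,\tilde F(\tilde w_i))$, $0\le i\le k$, on the
graphs of these functions. Corresponding points are less than one apart, so
$|F(w_i)-\tilde F(w_i)|\le1+L_1$. Since $w_0=0$, $w_k\ge k/L_3\ge r$ and
$w_{i+1}-w_i\le L_3$, we obtain
\[
\rho\big(Y^v_r(\vf\om),Y^0_r(\vf\tilde\om)\big)
=\frac1r\max_{0\le w\le r}|F(w)-\tilde F(w)|\le\frac{1+L_1+2L_1L_3}r.
\]
Deleting $\vf$ shifts each window in time by less than $L_3$, which by
(\ref{round}) moves it by at most $4L_1L_3/r$. As $\tilde\om\in A_r$, this
gives $\rho(Y^v_r(\om),\gam)\le\del+O(1/r)$. Using (\ref{round}) to pass from
$[r]$ to real $r$, we conclude that
\[
\limsup_{r\to\infty}\ \inf_{0\le v\le he^{ar}}\rho(Y^v_r,\gam)\le\del
\quad\text{a.s.}
\]
Apply this to a finite $\del$-net of $\Phi_0(a)$ and let $\del\to0$ along a
sequence. This proves (\ref{low}), and hence (\ref{upper}) and (\ref{lower})
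hold in both discrete and continuous time. \qed

\subsection{Proof of Corollary \ref{cor}}
The argument is the same in both cases. In (i), neither $V^{\ve,N}_t$ nor
$\Phi_{\tau(t,N)}=\Phi_0$ depends on $N$. So the left side of (\ref{upper})
vanishes, and together with (\ref{lower}) this is Hausdorff convergence.

For (ii), Jensen's inequality in (\ref{mgf}) gives $\Pi_s\ge0=\Pi_s(0)$. Thus
$I_s(0)=0$ and $\Pi_s'(0)=0$, and the latter implies $I_s(\beta)>0$. If
$\gam(0)=0$ and $\gam(1)>\beta$, then convexity gives
\[
S_s(\gam)\ge I_s(\gam(1))\ge\frac{\gam(1)}\beta I_s(\beta)>I_s(\beta).
\]
Hence the maximum of $\gam(1)$ over $\Phi_s(I_s(\beta))$ equals $\beta$, and it
is attained at $\gam(u)=\beta u$. Now apply (\ref{upper}) and (\ref{lower}).
\qed

\section{Appendix}\label{sec4}

Both arguments below are classical. See \cite[Ch.~7]{FW} for the results and
\cite[\S5.1]{DZ} for the polygonal approximation.

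\subsection{Large deviations estimates}
We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} in the following
form. Let $\chi_r$, $r\in\bbN$, be random vectors in a Euclidean space, and
suppose that $\Lambda(\la)=\lim_{r\to\infty}r^{-1}\ln Ee^{r(\la,\chi_r)}$
exists and is finite and differentiable everywhere. Then the Legendre
transform $\Lambda^*$ has compact sublevel sets, and for closed $\Gamma$ and
open $O$,
\[
\limsup_{r\to\infty}\frac1r\ln P\{\chi_r\in\Gamma\}\le-\inf_\Gamma\Lambda^*,
\qquad
\liminf_{r\to\infty}\frac1r\ln P\{\chi_r\in O\}\ge-\inf_O\Lambda^*.
\]

\begin{proof}[Proof of Lemma \ref{LD}]
Drop the index $s$ and write $Y_r=Y^0_{s,r}$. The expression under the limit
in (\ref{mgf}) is $2L_1$-Lipschitz in $\psi$ for the $L^1$ norm. Hence $\Pi$ is
$2L_1$-Lipschitz, and (\ref{mgf}) extends to step functions. Also
$\Pi\ge0=\Pi(0)$ by Jensen's inequality. So $I$ is convex and nonnegative,
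$I(0)=0$, and $I(\beta)=\infty$ for $|\beta|>2L_1$. Thus all curves in
$\Phi(a)$ are $2L_1$-Lipschitz, as is $Y_r$, and $\Phi(a)$ is totally bounded
by the Arzel\`a--Ascoli theorem.

Fix an integer $m>4L_1/\del$. Let $\cP$ be the space of polygonal curves that
start at $0$ and have nodes at the times $i/m$, identified with $(\bbR^d)^m$
through their slopes. Let $\pi\gam\in\cP$ be the interpolation of $\gam$ at
these times. Then $\rho(\pi\gam,\gam)<\del/2$ if $\gam$ is $2L_1$-Lipschitz,
and $S(\pi\gam)\le S(\gam)$ by convexity. By (\ref{mgf}) for step functions,
the G\"artner--Ellis theorem applies to $\chi_r=\pi Y_r$ with
\[
\Lambda(\la_1,\dots,\la_m)=\frac1m\sum_{i=1}^m\Pi(m\la_i),\qquad
\Lambda^*(\beta_1,\dots,\beta_m)=\frac1m\sum_{i=1}^mI(\beta_i).
\]
In other words, $\Lambda^*$ is the restriction of $S$ to $\cP$.

(i) The closed set $\Gamma=\{\eta\in\cP:\rho(\eta,\Phi(a))\ge\del/2\}$ does not
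meet $\{S\le a\}$, so $\inf_\Gamma S>a$ by compactness of the sublevel sets.
Since $\rho(Y_r,\Phi(a))\ge\del$ implies $\pi Y_r\in\Gamma$, the claim follows.

(ii) The open set $O=\{\eta\in\cP:\rho(\eta,\gam)<\del/2\}$ contains $\pi\gam$,
and hence contains $\kappa\pi\gam$ for some $\kappa\in(0,1)$. By convexity,
$\inf_OS\le\kappa S(\pi\gam)\le\kappa a<a$. Since $\pi Y_r\in O$ implies
$\rho(Y_r,\gam)<\del$, the claim follows.
\end{proof}

\subsection{The averaging principle}
Put $D_\ve(t)=\int_0^tG_s(\xi_{s/\ve})\,ds$. Up to an error of at most
$L_1\ve$ in discrete time,
\[
X^\ve_{t/\ve}-\bar Z_t=\int_0^t\big(B(X^\ve_{s/\ve},\xi_{s/\ve})
-B(\bar Z_s,\xi_{s/\ve})\big)\,ds+D_\ve(t).
\]
Gronwall's inequality gives
$\Delta_\ve\le e^{L_1T}(L_1\ve+\sup_{t\le T}|D_\ve(t)|)$. For $m\in\bbN$ and
$h=T/m$, replacing $G_s$ by $G_{ih}$ on $[ih,(i+1)h)$ yields
\[
\sup_{t\le T}|D_\ve(t)|\le(2L_1^2T+2L_1)h+\sum_{0\le i<m}
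\Big|\ve\int_{ih/\ve}^{(i+1)h/\ve}G_{ih}(\xi_w)\,dw\Big|.
\]
By the ergodic theorem each term of the sum tends to zero almost surely as
$\ve\to0$. Letting $m\to\infty$ proves (\ref{aver}). \qed

\end{document}
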